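# A Nakai–Moishezon criterion on complete Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a noncompact Kähler manifold of bounded geometry, and let $\alpha$ be a closed $(1,1)$-form which is Kähler at infinity. We show that $\alpha$ can be made Kähler by a compactly supported potential if and only if it is numerically positive on the compact subvarieties of $X$. If $\alpha$ is only numerically nef, its class contains a Kähler current whose singular set is the null locus. This proves a conjecture of Collins, Guo and Tong on asymptotically conical manifolds. As a second application, finite time singularities of the Kähler–Ricci flow on $X$ form along a compact analytic set whenever the initial Ricci curvature tends to zero at infinity.

## §0. Introduction

The aim of this paper is to extend the Demailly–Păun description of the Kähler cone to noncompact manifolds. Throughout, $(X,\omega)$ is a connected **noncompact** Kähler manifold of dimension $n$ with bounded geometry (see 1.1). A smooth closed real $(1,1)$-form $\alpha$ is called *Kähler at infinity* if $\alpha$ and all its derivatives are bounded, and $\alpha\ge c\,\omega$ outside a compact set for some $c>0$.

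**0.1 Theorem.** *Let $\alpha$ be Kähler at infinity. The following are equivalent.*

1. *There is a smooth function $u$ with compact support such that $\alpha+dd^cu>0$ on $X$.*
2. *$\int_V\alpha^k\wedge\omega^{p-k}>0$ for every compact irreducible analytic set $V$ of dimension $p\ge1$ and every $1\le k\le p$.*
3. *$\int_V(\alpha+t\omega)^p>0$ for every such $V$ and every $t\ge0$.*

No convexity and no compactification of $X$ is assumed. For instance, $X$ can be any infinite connected covering of a compact Kähler manifold. We deduce 0.1 from a description of the boundary of the cone. Let $\operatorname{Null}(\alpha)$ be the union of the compact irreducible analytic sets $V$ with $\dim V\ge1$ and $\int_V\alpha^{\dim V}=0$.

**0.2 Theorem.** *Let $\alpha$ be Kähler at infinity, and assume that all the integrals in 0.1 (2) are nonnegative. Then $E=\operatorname{Null}(\alpha)$ is a compact analytic set. Moreover there are $\delta>0$ and a quasi-plurisubharmonic function $\psi$ with compact support, smooth on $X\setminus E$ and tending to $-\infty$ along $E$, such that*
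$$\alpha+dd^c\psi\ge\delta\omega .$$

On compact manifolds, the counterpart of 0.1 is the main theorem of [DP04]. The counterpart of 0.2, under the assumption $\int_X\alpha^n>0$, is due to Collins and Tosatti [CT15]; for compact Kähler spaces see [Vu26]. In a noncompact manifold, [CT16] shows that condition (2) produces a Kähler representative on some neighborhood of any given compact analytic set. For asymptotically conical manifolds, the global statement was conjectured by Collins, Guo and Tong [CGT22], who need it to study degenerations of Ricci-flat metrics. It follows at once from 0.2.

**0.3 Corollary.** *Let $(X,\omega)$ be an asymptotically conical Kähler manifold with radius function $r$. Let $\alpha$ be a closed real $(1,1)$-form with $|\nabla^k\alpha|=O(r^{-\nu-k})$ for some $\nu>0$ and all $k$, whose cohomology class is a limit of Kähler classes. Then $\operatorname{Null}(\alpha)$ is a compact analytic set, and $\alpha+dd^c\psi\ge\delta\omega$ for some $\delta>0$ and some $\psi$ which is smooth off $\operatorname{Null}(\alpha)$ and equal to $-\infty$ on it.*

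The proof of [DP04] starts from the Calabi–Yau theorem and from the intersection numbers of $X$ itself, and neither is available here. We use the infinite volume of $X$ instead. We solve, approximately, the equation
$$(\kappa+dd^c\varphi)^n=e^\varphi\kappa^n+\mu ,$$
where $\kappa$ is a Kähler form in a class close to that of $\alpha$, and $\mu$ has compact support and very large mass $m$. Thus a volume $m$ is drawn from the rest of $X$ and placed on $\mu$. The main estimate (Lemma 2.2) says that the mixed mass $\int(\kappa+dd^c\varphi)^{n-1}\wedge\omega$ over a large compact set increases by at most $Bm$, where **$B$ depends only on the data at infinity**. For large $m$, the behavior of $\kappa$ on a compact set then no longer matters.

We turn this estimate into a Kähler current by the Cauchy–Schwarz argument of Chiose [Ch16] and Popovici [Po16], and by a Hahn–Banach argument in the manner of Lamari [La99]. (See [To26] for the sharp form of this method on compact manifolds.) The potential obtained is small at infinity only in the mean, and its poles need not be bounded. They are confined to a compact analytic set in §4, and then to the null locus in §5. The principle that infinite volume yields unlimited local positivity is familiar for coverings of projective manifolds, see [Ko95, DD14].

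Our second application concerns the Kähler–Ricci flow. Let $\omega(t)$, $0\le t<T<\infty$, be a solution of $\partial_t\omega(t)=-\operatorname{Ric}(\omega(t))$ with $\omega(0)=\omega$, whose curvature is bounded on $X\times[0,T']$ for every $T'<T$ (see [Sh97, LZ11] for existence). Its *singular set* consists of the points having no neighborhood on which the curvature stays bounded as $t\to T$.

**0.4 Theorem.** *Assume that $\alpha=\omega-T\operatorname{Ric}(\omega)$ is Kähler at infinity, which is the case if $\operatorname{Ric}(\omega)$ tends to zero at infinity. Then the singular set is the compact analytic set $\operatorname{Null}(\alpha)$. On its complement, $\omega(t)$ converges smoothly to a Kähler metric as $t\to T$.*

On compact manifolds, the analyticity of the singular set was conjectured by Feldman, Ilmanen and Knopf [FIK03] and proved in [CT15].

Bounded geometry cannot be replaced by completeness and infinite volume (Remark 5.4). We do not treat collapsing ends such as cusps.

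## §1. Preliminaries

We write $dd^c=i\partial\bar\partial$. A quasi-psh function $\varphi\not\equiv-\infty$ is *$\theta$-psh* if $\theta+dd^c\varphi\ge0$.

**1.1 Definition.** *$(X,\omega)$ has bounded geometry if every point is the center of a holomorphic chart onto the unit ball of $\mathbb C^n$, such that the matrix of $\omega$, its inverse and each of its derivatives are bounded independently of the point.*

This holds for complete Kähler manifolds with positive injectivity radius whose curvature is bounded together with all its covariant derivatives, see [WY20]. We denote by $C_b^\infty$ the functions or forms whose derivatives of each order $\ge0$ are uniformly bounded in these charts. We shall use the following elementary facts.

1. $X$ is complete, and geodesic balls of radius $R\ge1$ have volume at least $cR$, with $c>0$ independent of the center.
2. There is a locally finite sequence of the above charts $(U_i,z_i)$, of bounded multiplicity, such that the sets $\{|z_i|\le1/4\}$ cover $X$. One takes as centers $x_i$ a maximal $\varepsilon$-separated set, with $\varepsilon$ small.
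3. There is a smooth proper function $\rho\ge0$ whose derivatives of each positive order are bounded. One glues the constants $d(x_0,x_i)$ by a uniform partition of unity.

Fix a smooth nonincreasing function $\vartheta$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $\chi_R=\vartheta(\rho-R)$. These cut-off functions are bounded in $C^2$ independently of $R$.

**1.2 Definition.** *Let $\alpha$ be Kähler at infinity. Its class is $\{\alpha\}=\alpha+dd^cC_c^\infty(X)$. The class is Kähler if it contains a Kähler form, and nef if $\{\alpha+t\omega\}$ is Kähler for all $t>0$.*

A Kähler form in $\{\alpha\}$ lies in $C^\infty_b$ and dominates a positive multiple of $\omega$. In particular it has bounded geometry.

**1.3 Known results.** Besides resolution of singularities and basic properties of psh functions, we need the following.

**(a)** ([CY80, Theorem 4.4]) If $\kappa$ is a Kähler form of bounded geometry and $F\in C_b^\infty$, there is $\varphi\in C_b^\infty$ such that $\kappa+dd^c\varphi$ is uniformly equivalent to $\kappa$ and $(\kappa+dd^c\varphi)^n=e^{\varphi+F}\kappa^n$.

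**(b)** ([DP04, Theorem 0.5 and proof of Theorem 3.4]) Consider a nef class with positive top self-intersection on a compact Kähler manifold. After finitely many blow-ups with smooth centers, its pull-back is the sum of a Kähler class and of an effective real divisor with simple normal crossing support.

**(c)** (Richberg, see [De92, §2]) Let $\psi$ be continuous on an open subset of $X$, with $\alpha+dd^c\psi\ge\delta\omega$. For every $\eta>0$ there is a smooth $\psi'$ on this set with $|\psi'-\psi|\le\eta$ and $\alpha+dd^c\psi'\ge(\delta/2)\omega$.

**(d)** ([Na90, Sk72]) For a quasi-psh function $\varphi$, the ideal sheaf $\mathcal I(\varphi)$ of holomorphic germs $f$ with $|f|^2e^{-\varphi}$ locally integrable is coherent. It is trivial at the points where the Lelong number of $\varphi$ is less than $2$.

**(e)** ([Ki78]) If $v(z,w)$ is psh on $D\times\{\operatorname{Re}w<a\}$, with $D$ a ball, and is independent of $\operatorname{Im}w$, then $\inf_wv(z,w)$ is psh or identically $-\infty$.

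**1.4 Notation.** For a compact analytic set $Z$ we fix a compactly supported function $\ell_Z\le0$, smooth off $Z$, such that $dd^c\ell_Z\ge-C\omega$ and locally $\ell_Z=\log\sum|g_j|^2+O(1)$, where the $g_j$ generate the ideal of $Z$. As in [DP04, Lemma 2.1], one takes $\log\sum_{i,j}\theta_i^2|g_{ij}|^2$ for a finite partition of unity $\sum\theta_i^2=1$, using the generator $1$ on $X\setminus Z$.

**1.5 Lemma.** *For every $c>0$ there is $\eta>0$ with the following property. Let $\theta$ be a smooth closed form and $\psi$ a $\theta$-psh function. Assume that, outside a compact set, $\theta\ge c\,\omega$, $\psi$ is continuous (resp. smooth), and $|\psi|\le\eta$. Then for large $R$ there is a compactly supported $\theta$-psh function which equals $\psi-3\eta$ on $\{\rho\le R\}$ and is continuous (resp. smooth) on $\{\rho>R-1\}$.*

*Proof.* If $\eta$ is small and $R$ is large, $g=3\eta(1-2\chi_R)$ is $\theta$-psh on $\{\rho>R-1\}$. On this set, replace $\psi$ by a regularized maximum of $\psi$ and $g$ which agrees with the maximum where $|\psi-g|\ge\eta$. The result equals $\psi$ for $\rho\le R$ and $3\eta$ for $\rho\ge R+1$. Subtract $3\eta$. ∎

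## §2. Monge–Ampère equations on a manifold of infinite volume

Let $\alpha$ be Kähler at infinity, say $\alpha\ge c_0\omega$ outside the compact set $K_0$. In this section we are given a Kähler form
$$\kappa=\alpha+t\omega+dd^cu,\qquad 0<t\le1,\quad u\in C^\infty_c(X),$$
and a number $R$ with $K_0\cup\operatorname{Supp}u\subset\{\rho<R\}$. Constants may depend on these data unless the contrary is stated.

For $g\in C_c^\infty(X)$ with $g\ge0$, let $\varphi=\varphi_g$ be the solution, given by 1.3 (a), of
$$\gamma^n=e^\varphi(1+g)\kappa^n,\qquad \gamma=\kappa+dd^c\varphi .$$

**2.1 Lemma.** *If $g\le g'$, then $\varphi_{g'}\le\varphi_g\le0$. Moreover $\varphi=\varphi_g$ is integrable, and*
$$\int_X(1-e^\varphi)\kappa^n\le\int_Xge^\varphi\kappa^n .$$

*Proof.* Let $L=\sum a^{j\bar k}\partial_j\partial_{\bar k}$ be elliptic with bounded coefficients. We first note that a bounded smooth function $w$ with $Lw\ge w$ is nonpositive. Indeed, at a maximum point of $w-\varepsilon\rho$ we have $w\le Lw\le C\varepsilon$. Hence $w-\varepsilon\rho\le C\varepsilon$ everywhere, and we let $\varepsilon\to0$.

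Subtracting the logarithms of the two equations, we see that $w=\varphi_{g'}-\varphi_g$ satisfies
$$Lw=w+\log\frac{1+g'}{1+g},$$
where $L$ is the average of the Laplacians along the segment joining the two metrics. So $w\le0$. Since $\varphi_0=0$, the first assertion follows.

In the same way $L\varphi=\varphi+\log(1+g)$ for an operator $L$ of this type. For small $a>0$ the function $b=e^{-a\rho}$ satisfies $Lb\le b/2$. Choose $A$ with $\log(1+g)\le Ab/2$. Then $w=-\varphi-Ab$ satisfies $Lw\ge w$, so $\varphi\ge-Ab$. Thus $\varphi$ tends to zero at infinity.

If $-s<0$ is a regular value of $\varphi$, the set $D=\{\varphi<-s\}$ is therefore relatively compact, and Stokes' formula gives
$$\int_D(\gamma^n-\kappa^n)=\int_{\partial D}d^c\varphi\wedge\sum_{j=0}^{n-1}\gamma^j\wedge\kappa^{n-1-j}\ge0 .$$
This reads $\int_D(1-e^\varphi)\kappa^n\le\int_Dge^\varphi\kappa^n$, and we let $s\to0$. Finally $|\varphi|\le C(1-e^\varphi)$ because $\varphi$ is bounded, so $\varphi$ is integrable. ∎

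We come to the main estimate.

**2.2 Lemma.** *There is a constant $B>0$, **independent of $t$, $u$, $R$ and $g$**, such that*
$$\int_X\chi_R\,\gamma^{n-1}\wedge\omega\le\int_X\chi_R\,\kappa^{n-1}\wedge\omega+B\int_X(1-e^\varphi)\kappa^n .$$

*Proof.* Put $\Xi=(\gamma^{n-1}-\kappa^{n-1})\wedge\omega$. Since $\varphi$ is integrable and $\gamma$ is bounded,
$$\int_X\chi_{R'}\,\Xi=\int_X\varphi\,dd^c\chi_{R'}\wedge\sum_{j=0}^{n-2}\gamma^j\wedge\kappa^{n-2-j}\wedge\omega\longrightarrow0\quad\text{as }R'\to\infty. \tag{2.2.1}$$

Identify $(1,1)$-forms with hermitian matrices, and consider the elliptic operator
$$Pf=\operatorname{tr}\big(\kappa^{-1}(dd^cf)\,\kappa^{-1}\omega\big).$$
The function $\gamma\mapsto\operatorname{tr}_\gamma\omega$ is convex on positive matrices, so it lies above its tangent at $\kappa$:
$$\operatorname{tr}_\gamma\omega\ge\operatorname{tr}_\kappa\omega-P\varphi .$$
We also have $\gamma^n\ge e^\varphi\kappa^n$ and $P(e^\varphi)\ge e^\varphi P\varphi$. With $v=1-e^\varphi\ge0$, we obtain
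$$n\,\gamma^{n-1}\wedge\omega=(\operatorname{tr}_\gamma\omega)\gamma^n\ge\big(e^\varphi\operatorname{tr}_\kappa\omega+Pv\big)\kappa^n ,$$
that is,
$$n\,\Xi\ge(Pv-v\operatorname{tr}_\kappa\omega)\,\kappa^n .$$

Multiply by $\zeta=\chi_{R'}-\chi_R\ge0$, where $R'>R$, and integrate by parts. If $P^*$ is the formal adjoint of $P$ with respect to $\kappa^n$, we get
$$n\int_X\zeta\,\Xi\ge\int_Xv\,\big(P^*\zeta-\zeta\operatorname{tr}_\kappa\omega\big)\kappa^n .$$
Near the support of $\zeta$ we have $\kappa=\alpha+t\omega\ge c_0\omega$, and the derivatives of this form are bounded uniformly for $0<t\le1$. The $C^2$ norm of $\zeta$ is uniformly bounded too. Hence $\int\zeta\,\Xi\ge-B\int v\,\kappa^n$, with $B$ as in the statement. Since $\int\chi_R\Xi=\int\chi_{R'}\Xi-\int\zeta\,\Xi$, the lemma follows from (2.2.1). ∎

The next lemma removes the factor $e^\varphi$ in front of $g$. A monotone iteration does this without any uniform estimate.

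**2.3 Lemma.** *Let $\mu\ge0$ be a smooth compactly supported $(n,n)$-form of mass $m$. There is a decreasing sequence $(\varphi_j)_{j\ge1}$ of solutions of the above type, converging to a $\kappa$-psh function, such that*
$$\int_X(1-e^{\varphi_j})\kappa^n\le m,\qquad(\kappa+dd^c\varphi_j)^n\ge h_j\,\mu ,$$
*where $0<h_j\le1$ and $h_j\to1$ almost everywhere.*

*Proof.* Write $\mu=f\kappa^n$. Start from $\varphi_0=0$, and let $\varphi_{j}$ be the solution for $g=fe^{-\varphi_{j-1}}$. By Lemma 2.1 and induction, the sequence decreases. Put $h_j=e^{\varphi_j-\varphi_{j-1}}\le1$. Then
$$(\kappa+dd^c\varphi_j)^n=e^{\varphi_j}\kappa^n+h_j\mu ,$$
and Lemma 2.1 gives $\int(1-e^{\varphi_j})\kappa^n\le\int h_j\mu\le m$. As $X$ has infinite volume, the limit of the $\varphi_j$ is not identically $-\infty$. It is thus $\kappa$-psh and finite almost everywhere, whence $h_j\to1$ almost everywhere. ∎

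**2.4 Lemma.** *For every $m>0$ there is a convex compact set $\mathcal K\subset L^1_{\rm loc}(X)$ of nonpositive $\kappa$-psh functions such that:*

1. *$\mathcal K$ contains every $\kappa$-psh function $\varphi\le0$ with $\int(1-e^\varphi)\kappa^n\le m$;*
2. *every $\varphi\in\mathcal K$ satisfies $\int_{U_i}|\varphi|\,\omega^n\to0$ as $i\to\infty$.*

*Proof.* Let $\varphi$ be as in (1). The volume of $\{\varphi<-1\}$ is bounded in terms of $m$. By 1.1 (1), there is a radius, independent of $\varphi$, such that every geodesic ball of that radius contains a point where $\varphi\ge-1$.

The sub-mean value inequality bounds the $L^1$ norm of $\varphi$ on a ball of small fixed radius by $C(1+|\varphi(y)|)$, for any point $y$ of this ball. Following chains of such balls of bounded length, we get a uniform $L^1$ bound near every point of $X$. For quasi-psh functions this implies a local $L^2$ bound. Hence $\int_{U_i}\varphi^2\kappa^n\le C$, independently of $i$ and $\varphi$.

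Now $|\varphi|\le(1+|\varphi|)(1-e^\varphi)$ and $(1-e^\varphi)^2\le1-e^\varphi$. The Cauchy–Schwarz inequality and the bounded multiplicity of the cover give
$$\sum_i\Big(\int_{U_i}|\varphi|\,\kappa^n\Big)^2\le C\sum_i\int_{U_i}(1-e^\varphi)\kappa^n\le C' .$$
Let $\mathcal K$ be the set of all nonpositive $\kappa$-psh functions for which the left-hand side is at most $C'$. It is convex and satisfies (1) and (2). It is compact by the compactness of $L^1_{\rm loc}$-bounded families of psh functions and Fatou's lemma. ∎

## §3. Nef classes contain Kähler currents

**3.1 Definition.** *A quasi-psh function $\varphi$ is admissible for $\alpha$ if $\alpha+dd^c\varphi\ge\delta\omega$ for some $\delta>0$, if $\varphi\le0$ outside a compact set, and if $\int_{U_i}|\varphi|\,\omega^n\to0$ as $i\to\infty$.*

**3.2 Theorem.** *If $\alpha$ is Kähler at infinity and $\{\alpha\}$ is nef, there is an admissible function.*

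*Proof.* Let $B$ be the constant of Lemma 2.2, and put
$$\delta_1=\frac1{2nB},\qquad\delta=\tfrac12\min(1,c_0,\delta_1),\qquad t=\delta/2 .$$
Since $\{\alpha\}$ is nef, we can choose $u$, $\kappa$ and $R$ as in §2 for this value of $t$. Let $G=\{\rho<R\}$. Define $m$ by
$$Bm=\int_X\chi_R\,\kappa^{n-1}\wedge\omega,$$
and let $\mathcal K$ be the set given by Lemma 2.4.

Let $\Omega\ne0$ be a smooth semipositive $(n-1,n-1)$-form with compact support in $G$. We claim that there is $\varphi\in\mathcal K$ with
$$\int_G(\kappa+dd^c\varphi-\delta_1\omega)\wedge\Omega\ge0. \tag{3.2.1}$$
After scaling $\Omega$ we may assume that $\mu=\omega\wedge\Omega$ has mass $m$. Take $\varphi_j$ and $h_j$ from Lemma 2.3, and put $\gamma_j=\kappa+dd^c\varphi_j$ and $\tau_j=\operatorname{tr}_{\gamma_j}\omega$. From $\omega\le\tau_j\gamma_j$ we get
$$\int\gamma_j\wedge\Omega\ge\int\tau_j^{-1}\mu .$$
On the other hand, Lemma 2.2 yields
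$$\int\tau_jh_j\,\mu\le\int_G\tau_j\gamma_j^n=n\int_G\gamma_j^{n-1}\wedge\omega\le2nBm .$$
By the Cauchy–Schwarz inequality and dominated convergence,
$$\int\gamma_j\wedge\Omega\ge\frac{1}{2nBm}\Big(\int h_j^{1/2}\mu\Big)^2\longrightarrow\delta_1m .$$
Therefore $\varphi=\lim\varphi_j\in\mathcal K$ satisfies (3.2.1).

The currents $(\kappa+dd^c\varphi-\delta_1\omega)|_G$, for $\varphi\in\mathcal K$, form a convex and weakly compact set. Suppose that it does not meet the closed cone of positive currents on $G$. The Hahn–Banach theorem then provides a test form $\Omega$ which is nonnegative on this cone, hence semipositive, and negative on our set. This contradicts (3.2.1). So some $\varphi\in\mathcal K$ satisfies $\kappa+dd^c\varphi\ge\delta_1\omega$ on $G$.

Consider $\kappa+dd^c(\varphi/2)=\frac12\kappa+\frac12(\kappa+dd^c\varphi)$. It dominates $\frac12\delta_1\omega$ on $G$, and $\frac12c_0\omega$ outside $K_0\cup\operatorname{Supp}u$. These two open sets cover $X$, so
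$$\alpha+dd^c(u+\varphi/2)\ge(\delta-t)\,\omega=\tfrac12\delta\,\omega .$$
By Lemma 2.4 (2), the function $u+\varphi/2$ is admissible. ∎

## §4. Regularization with compact support

An admissible function may have poles arbitrarily far away, so Lemma 1.5 does not apply to it. We first attenuate its singularities by Kiselman's Legendre transform, as in [De94]. The transform is taken in each chart, and the results are glued by a maximum, as in [BK07].

**4.1 Definition.** *A regular pair $(\psi,Z)$ consists of a compact analytic set $Z$ and a compactly supported admissible function $\psi$, continuous on $X\setminus Z$, such that $\psi\ge A\ell_Z-C$ for some $A,C>0$.*

**4.2 Proposition.** *Let $\alpha$ be Kähler at infinity and let $\varphi$ be admissible. There is a regular pair $(\psi,Z)$ such that $\varphi$ has a positive Lelong number at every point of $Z$.*

*Proof.* Choose $\delta>0$ such that $\alpha+dd^c\varphi\ge\delta\omega$ on $X$ and $\alpha\ge\delta\omega$ outside a compact set. Let $\eta$ be the constant of Lemma 1.5 for $\delta/2$. On $\{|z_i|<4/5\}$ write $\alpha-\delta\omega=dd^cg_i$, with $g_i$ bounded in $C^1$ uniformly in $i$. Below, $C_1$, $C_2$ and $L$ denote constants depending only on $X$, $\alpha$ and $\delta$.

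**(A) Local construction.** Let $c>0$ and $0<r<1/10$ be small numbers, to be fixed in (C). For $|z_i(x)|<3/5$ and $0<s\le r$, let $B_i(x,s)$ be the closed coordinate ball, and set
$$v_{i,s}(x)=\sup_{B_i(x,s)}(g_i+\varphi),\qquad\varphi_{i,s}(x)=\sup_{B_i(x,s)}\varphi .$$
Then
$$|v_{i,s}-g_i-\varphi_{i,s}|\le C_1r. \tag{4.2.1}$$
The function $v_{i,s}(x)$ is continuous in $(x,s)$, and convex and nondecreasing in $\log s$. It is psh in $(x,w)$ when $s=|e^w|$. Put
$$w_i=\inf_{0<s\le r}\big(v_{i,s}-c\log(s/r)\big)-g_i .$$
We shall see in (D) that $w_i\not\equiv-\infty$. By 1.3 (e), $\alpha+dd^cw_i\ge\delta\omega$.

Small coordinate balls are uniformly comparable to geodesic balls. So there is $L>1$ with $B_i(x,s/L)\subset B_j(x,s)$ wherever $w_i$ and $w_j$ are both defined. Using the radius $s/L$ in the infimum defining $w_i$, we find
$$w_i\le w_j+c\log L+2C_1r. \tag{4.2.2}$$

**(B) Behavior at infinity.** Fix $r$. For all large $i$ we have $\varphi\le0$ on $U_i$, and the mean value of $\varphi$ on each ball $B_i(x,r/2)$ is at least $-r$. Hence $-r\le\varphi_{i,r/2}\le\varphi_{i,r}\le0$, and (4.2.1) gives
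$$v_{i,r}-v_{i,r/2}\le C_2r. \tag{4.2.3}$$
Assume that $C_2r\le c\log2$. By convexity, the slope of $v_{i,s}$ with respect to $\log s$ is then at most $c$ for $s\le r/2$. It follows that $v_{i,s}-c\log(s/r)\ge v_{i,r/2}$ for all $s\le r$. Therefore
$$|w_i|\le(C_1+1)\,r\quad\text{for all large }i. \tag{4.2.4}$$
Inequality (4.2.3) also bounds the Lelong numbers of $\varphi$ by $C_2r/\log2$ outside a compact set. Since $r$ can be arbitrarily small, these Lelong numbers tend to zero at infinity.

**(C) Gluing.** Choose $0<\sigma\le\eta$ with $\sigma\,dd^c|z_i|^2\le\frac12\delta\omega$ for all $i$. Then choose $c$, and afterwards $r$, so small that
$$c\log L+2C_1r\le\sigma/8,\qquad C_2r\le c\log2,\qquad(C_1+1)r\le\eta/2 .$$
Define
$$\psi_0(x)=\max\big\{w_i(x)-\sigma|z_i(x)|^2\ :\ |z_i(x)|<1/2\big\}.$$
Every $x$ satisfies $|z_j(x)|^2\le1/16$ for some $j$. By (4.2.2), an index $i$ with $|z_i(x)|^2\ge3/16$ can be omitted from the maximum. So $\psi_0$ is locally the maximum of a fixed finite family of these functions, and $\alpha+dd^c\psi_0\ge\frac12\delta\omega$. By (4.2.4), $|\psi_0|\le\eta$ outside a compact set.

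**(D) The singular set.** Let $q=4n/c$, and let $Z$ be the zero set of $\mathcal I(q\varphi)$. By 1.3 (d), $Z$ is analytic and the Lelong numbers of $\varphi$ along $Z$ are at least $2/q$. By (B), $Z$ is compact.

Let $f_1,\dots,f_N$ generate $\mathcal I(q\varphi)$ near a given point. For $x$ near this point and $s$ small, the mean value inequality gives
$$|f_k(x)|^2\le Cs^{-2n}\int_{B_i(x,s)}|f_k|^2\le C's^{-2n}e^{q\varphi_{i,s}(x)} .$$
As $\varphi_{i,s}$ increases with $s$, we get, locally in $x$ and for all $s\le r$,
$$v_{i,s}-c\log(s/r)\ge\frac1q\log\sum_k|f_k|^2+\frac c2\log\frac1s-C .$$
By the Nullstellensatz, $w_i\ge A\ell_Z-C$ locally. Moreover, off $Z$ the right-hand side tends to $+\infty$ locally uniformly as $s\to0$. There the infimum defining $w_i$ can locally be taken over a compact interval, so $w_i$ is continuous off $Z$.

The same two properties hold for $\psi_0$. We obtain $\psi$ by applying Lemma 1.5 to $\psi_0$ and $\theta=\alpha-\frac12\delta\omega$. ∎

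## §5. The null locus and the numerical criterion

The singularities are now compact, and we can follow the plan of [CT15]: a component which is not null is removed by extending a Kähler current from it.

**5.1 Proposition.** *The conclusions of Theorem 0.2 hold if $\alpha$ is Kähler at infinity and $\{\alpha\}$ is nef.*

*Proof.* Regular pairs exist by 3.2 and 4.2. Decreasing sequences of compact analytic sets are stationary, so we can choose a regular pair $(\psi,E)$ with $E$ minimal. Say $\alpha+dd^c\psi\ge\delta\omega$. Then:

$(*)$ *Every admissible function $\varphi$ has a positive Lelong number at every point of $E$.*

Otherwise Proposition 4.2, applied to $\max(\varphi,\psi)$, would give a regular pair with a smaller analytic set.

**(A) $\operatorname{Null}(\alpha)\subset E$.** Let $V\not\subset E$ be compact and irreducible, of dimension $p\ge1$. On a Kähler desingularization of $V$, the pull-backs of $\alpha$ and $\omega$ define nef classes. The class of $\alpha-\delta\omega$ contains a positive current, since $\psi|_V\not\equiv-\infty$. Hence
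$$\int_V(\alpha-\delta\omega)\wedge\alpha^{k-1}\wedge\omega^{p-k}\ge0\qquad(1\le k\le p),$$
and $\int_V\alpha^p\ge\delta^p\int_V\omega^p>0$.

**(B) A local potential.** To prove the converse, let $V$ be an irreducible component of $E$, of dimension $p$. Note that $p<n$, because $X$ is not compact. Since $\{\alpha\}$ is nef, it suffices to derive a contradiction from the assumption that $p=0$ or $\int_V\alpha^p>0$.

We first construct a composition of blow-ups $\pi:X'\to X$ and an effective real divisor $F$ on $X'$ with the following properties:

- $\pi$ is an isomorphism over $X\setminus S$ for an analytic set $S\subsetneq V$, and $F$ is supported in $\pi^{-1}(S)$;
- the strict transform $V'$ of $V$ is smooth;
- the class of $\pi^*\alpha-[F]$ restricts to a Kähler class on $V'$.

If $p=0$, take $\pi=\mathrm{id}$ and $F=0$. If $p\ge1$, take an embedded resolution of $V$ and apply 1.3 (b) to its strict transform. Perform the resulting blow-ups in the ambient manifold, with the same centers. On the new strict transform, the class of $\alpha$ is a Kähler class plus $\sum a_jD_j$, with $a_j\ge0$ and $D_j$ smooth. Now blow up the ambient manifold along the $D_j$, one after another. This does not change the strict transform, and the total transform $F_j$ of the $j$-th exceptional divisor cuts out $D_j$ on it. Take $F=\sum a_jF_j$.

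Write $[F]=\Theta+dd^cf$, with $\Theta$ smooth, and $f$ locally bounded above and smooth off $F$. By the $\partial\bar\partial$-lemma on $V'$, there is a smooth function $h$ near $V'$ such that $\pi^*\alpha-\Theta+dd^ch$ is positive on $T_{V'}$. At points of $V'$, the form $dd^c\operatorname{dist}(\cdot,V')^2$ is semipositive with kernel $T_{V'}$. Adding a large multiple of $\operatorname{dist}(\cdot,V')^2$ to $h$, we may therefore assume that $\pi^*\alpha-\Theta+dd^ch>0$ near the closure of a relatively compact neighborhood $U$ of $V'$.

Let $N$ be the union of $S$ and of the other components of $E$, so that $V\not\subset N$. For small $\tau>0$, the function
$$\psi'=f+h+\tau\,\ell_N\circ\pi$$
satisfies $\pi^*\alpha+dd^c\psi'\ge\delta'\pi^*\omega$ near $\overline U$, for some $\delta'>0$. It is smooth off $\pi^{-1}(N)$.

**(C) $E\subset\operatorname{Null}(\alpha)$.** Near $\partial U$ the sets $\pi^{-1}(E)$ and $\pi^{-1}(N)$ coincide. By the Nullstellensatz and the definition of a regular pair, $\psi\circ\pi\ge A'\ell_N\circ\pi-C$ there.

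We weaken the poles of $\psi$ by means of nefness. Fix $0<s<\min(1,\tau/A')$, and choose $u\in C_c^\infty(X)$ with $\alpha+dd^cu\ge-\frac12s\delta\omega$. Then $\psi_s=s\psi+(1-s)u$ satisfies $\alpha+dd^c\psi_s\ge\frac12s\delta\omega$, and near $\partial U$
$$\psi_s\circ\pi\ge\tau\,\ell_N\circ\pi-C\ge\psi'-C' .$$
Let $\Psi$ be equal to $\max(\psi_s\circ\pi,\psi'-C')$ on $U$ and to $\psi_s\circ\pi$ elsewhere. It satisfies $\pi^*\alpha+dd^c\Psi\ge\delta''\pi^*\omega$ for some $\delta''>0$.

Viewed on $X\setminus S$, the function $\Psi$ is $(\alpha-\delta''\omega)$-psh and bounded above. So it extends across $S$ to an admissible function with compact support. This function is locally bounded at the points of $V\setminus N$, which contradicts $(*)$. Thus $E=\operatorname{Null}(\alpha)$.

**(D) Smoothing.** For small $\varepsilon>0$, the function $\psi_1=\psi+\varepsilon\ell_E$ satisfies $\alpha+dd^c\psi_1\ge\frac12\delta\omega$ and tends to $-\infty$ along $E$. It has compact support and is continuous off $E$. By 1.3 (c), there is a smooth $\psi_2$ on $X\setminus E$, uniformly as close to $\psi_1$ as we wish, with $\alpha+dd^c\psi_2\ge\frac14\delta\omega$. The inequality extends across $E$. Lemma 1.5, with $\theta=\alpha-\frac14\delta\omega$, restores the compact support. ∎

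**5.2 Proof of Theorem 0.1.** The implication (1) ⇒ (2) is Stokes' formula, and (2) ⇒ (3) is the binomial expansion.

Assume (3), and let $I$ be the set of $t\ge0$ such that $\{\alpha+t\omega\}$ is Kähler. It contains all large $t$, because $\alpha$ is bounded, and it is stable under increasing $t$. It is open in $[0,\infty)$ by the remark following 1.2. Let $t_0=\inf I$. The class $\{\alpha+t_0\omega\}$ is nef, and its null locus is empty by (3). Proposition 5.1 shows that $t_0\in I$. By openness $t_0=0$. ∎

**5.3 Proof of Theorem 0.2.** For every $t>0$, the form $\alpha+t\omega$ satisfies condition (3) of Theorem 0.1. Hence $\{\alpha\}$ is nef, and Proposition 5.1 applies. ∎

**5.4 Remark.** Theorem 0.1 fails for general complete metrics, even of infinite volume. The obstruction comes from integrable positive harmonic functions, see [LS84]. On the punctured unit disc put
$$h=-\log|z|,\qquad\omega=\frac{i\,dz\wedge d\bar z}{|z|^2h^2(1+\log^2h)} .$$
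This metric is complete and has infinite area, while $\int h\,\omega<\infty$. Subtracting a large compactly supported form from $\omega$, we get $\alpha$ with $\int h\,\alpha<0$. There are no compact curves. However $\int h\,dd^cu=0$ for every $u\in C_c^\infty$, so $\alpha+dd^cu$ is never positive.

## §6. Asymptotically conical manifolds

Recall that $(X,\omega)$ is *asymptotically conical* if the complement of a compact set is diffeomorphic to the end of a Kähler cone with smooth compact link, in such a way that the metric and the complex structure differ from those of the cone by tensors whose $k$-th derivatives are $O(r^{-\nu'-k})$, for some $\nu'>0$.

**6.1 Proof of Corollary 0.3.** Such a manifold has bounded geometry. Let $q$ be a smooth function equal to $r^2/2$ outside a compact set. Then $dd^cq$ lies in $C_b^\infty$, and $dd^cq-\omega$ tends to zero at infinity. So $\alpha'=\alpha+dd^cq$ is Kähler at infinity. Its intersection numbers on compact subvarieties are those of $\alpha$, and they are nonnegative because the class of $\alpha$ is a limit of Kähler classes. Apply Theorem 0.2 to $\alpha'$, and add $q$ to the resulting function. ∎

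## §7. Singularities of the Kähler–Ricci flow

Once Theorem 0.2 provides a barrier, the estimates are those of the compact case [TZ06, CT15]. Write $\operatorname{tr}$ and $\Delta$ for the trace and the Laplacian of $\omega(t)$, and put $\square=\partial_t-\Delta$.

For $T'<T$ the metrics $\omega(t)$, $t\le T'$, are uniformly equivalent to $\omega$, so $\Delta\rho\le C'$ there. Hence a function $H$ which is bounded above on $X\times[0,T']$ and satisfies $\square H\le0$ obeys $H\le\sup H(\cdot,0)$. To see this, consider a maximum point of $H-\varepsilon(\rho+(C'+1)t)$. The same holds for a function defined off a compact set and tending to $-\infty$ along that set, uniformly in $t\le T'$.

**7.1 Proof of Theorem 0.4.** Put
$$\alpha_t=\omega-t\operatorname{Ric}(\omega),\qquad\varphi(t)=\int_0^t\log\frac{\omega(s)^n}{\omega^n}\,ds ,$$
so that $\omega(t)=\alpha_t+dd^c\varphi$. Letting $t\to T$, we see that $\alpha=\alpha_T$ satisfies the hypothesis of Theorem 0.2. Let $E$ and $\psi$ be given by that theorem. As $\operatorname{Ric}(\omega)$ is bounded, there are $T_1>T$ and $\delta>0$ with
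$$\alpha_{T_1}+dd^c\psi\ge\delta\omega .$$

The scalar curvature $S=-\ddot\varphi$ satisfies $\square S=|\operatorname{Ric}|^2\ge0$, so it is bounded below. Therefore $\dot\varphi\le C$ and $\varphi\le C$ on $X\times[0,T)$.

We have $\square\dot\varphi=-\operatorname{tr}\operatorname{Ric}(\omega)$ and $\square\varphi=\dot\varphi-n+\operatorname{tr}\alpha_t$. On $X\setminus E$, the function
$$Q=(T_1-t)\dot\varphi+\varphi-\psi+nt$$
thus satisfies
$$\square Q=\operatorname{tr}(\alpha_{T_1}+dd^c\psi)\ge\delta\operatorname{tr}\omega .$$
The parabolic Schwarz lemma [ST07] gives $\square\log\operatorname{tr}\omega\le C_0\operatorname{tr}\omega$, where $C_0>0$ depends only on a bound for the curvature of $\omega$. With $A=C_0/\delta$, the function $H=\log\operatorname{tr}\omega-AQ$ satisfies $\square H\le0$. It is bounded above for $t\le T'$ and tends to $-\infty$ along $E$. The maximum principle gives $H\le C$ for all $t<T$. Together with the upper bounds for $\varphi$ and $\dot\varphi$, this yields
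$$\omega(t)\ge C^{-1}e^{A\psi}\,\omega,\qquad\omega(t)^n\le C\,\omega^n .$$

So outside any neighborhood of $E$, the metrics $\omega(t)$ are uniformly equivalent to $\omega$ up to time $T$. By the interior estimates of [SW12], such an equivalence on a ball bounds all derivatives of $\omega(t)$ on a smaller ball, for $T/2\le t<T$. Hence the curvature stays locally bounded on $X\setminus E$, and $\omega(t)$ converges there smoothly to a Kähler metric.

Conversely, let $x\in E$. Choose a compact irreducible $V\ni x$ of dimension $p\ge1$ with $\int_V\alpha_T^p=0$. If the curvature stayed bounded near $x$, the flow equation would give $\omega(t)\ge c\,\omega$ near $x$ for all $t<T$. This is impossible, since
$$\int_V\omega(t)^p=\int_V\alpha_t^p\longrightarrow0 .$$
Thus the singular set is exactly $E$. ∎
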